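\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\tX}{{\widetilde X}}
\newcommand{\hX}{{\widehat X}}
\newcommand{\Supp}{\mathop{\rm Supp}\nolimits}

\begin{document}

\title[Minimal genus of pencils]{On the minimal genus of pencils on a smooth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

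\begin{abstract}
We compute the Konno invariant of every smooth projective hypersurface of large degree, and its analogue for fibrations over surfaces. For general hypersurfaces we treat fibres of all dimensions.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Let $X\subset\bP:=\bP^{n+1}$ be a smooth complex hypersurface of degree $d$ and dimension $n\ge2$. A non-constant meromorphic function on $X$ defines a pencil of divisors. The {\em Konno invariant} of $X$ is the least geometric genus of the general member of such a pencil, this member being supposed irreducible. More generally, for $1\le c\le n-1$, let $\kappa_c(X)$ be the least geometric genus of the general fibre of a rational fibration of $X$ over a variety of dimension $c$. Then $\kappa_1$ is the Konno invariant and $\kappa_{n-1}$ is the {\em fibering genus}.

A general linear projection gives an upper bound for $\kappa_c(X)$. To decide whether this bound is attained, it is not enough to show that the fibres of a minimal fibration lie in linear sections. Bertini's theorem gives no information along the indeterminacy locus, and on a special hypersurface all the fibres may be singular there, with large Milnor numbers (Example \ref{ex:fermat}). One has to find out whether these singularities lower the genus.

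We prove that for $n\ge3$ and $d\ge3n+1$, the Konno invariant of {\em every} smooth hypersurface is equal to $\binom{d-1}{n}$, and that the minimal pencils are exactly the pencils of hyperplane sections, whatever the position of their axis (Corollary \ref{c:konno}). This is a case of Theorem \ref{t:main}, which determines $\kappa_1$ and $\kappa_2$ for all smooth hypersurfaces of large degree. Another case is the fibering genus of a smooth threefold in $\bP^4$ of degree $d\ge11$: it is $\binom{d-2}{2}$ if the threefold contains a line, and $\binom{d-1}{2}$ otherwise (Corollary \ref{c:nets}).

The proof reduces the problem to first order congruences of linear spaces, and then uses two facts about the section of $X$ by a general space of such a congruence. The first is that its singular points, if finite in number, come in multiples of $d-1$ (Proposition \ref{p:div}). The second is that for $c\le2$, apart from a possible linear component, its singularities are rational (Propositions \ref{p:rat} and \ref{p:res}). The first fact also gives the value of $\kappa_c(X)$ for all $c$ when $X$ is general (Theorem \ref{t:general}). We do not determine $\kappa_c$ for $c\ge3$ and special $X$, and we do not claim that our degree bounds are optimal.

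Minimal pencils were studied by Konno \cite{Ko}, who solved the problem for surfaces in $\bP^3$. Ein and Lazarsfeld \cite{EL} considered the invariant in any dimension. For hypersurfaces their bounds give the asymptotic value $\kappa_1(X)\sim d^n/n!$, and they point out that on varieties of large codimension, special pencils of hyperplane sections can have smaller genus than general ones. When $X$ is very general and of large degree, the value of $\kappa_1$ already follows from Xu's bounds on the genus of divisors \cite{Xu}. These are obtained by deforming $X$ and do not apply to special hypersurfaces. For the fibering genus we refer to Voisin \cite{Vo2} and to Chen, Church, Ji and Stapleton \cite{CCJS}, where one finds the bounds $2(d-n)-3\le\kappa_{n-1}(X)\le\binom{d-1}{2}$ for $d\ge n+2$. In \S\ref{s:cong} we combine the restriction of canonical forms to the fibres, as in \cite{EL}, with Castelnuovo's classical method. The passage to first order congruences follows the treatment of the degree of irrationality, where the spaces are lines, in \cite{BCD} and \cite{BDELU}.

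\section{Fibrations of small genus and first order congruences}\label{s:cong}

We fix $c$ with $1\le c\le n-1$ and put $m:=n-c$. We denote by $f$ an equation of $X$, by $H$ the hyperplane class and its pull-backs, and by $T_xX\subset\bP$ the tangent hyperplane at $x\in X$. The geometric genus $p_g$ of a variety is that of a desingularization.

\begin{definition}
A {\em fibration of codimension $c$} is a dominant rational map $X\dashrightarrow Y$ with irreducible general fibre, where $\dim Y=c$. Its {\em genus} is the geometric genus of the closure of the general fibre. The least genus of such a fibration is denoted by $\kappa_c(X)$.
\end{definition}

Let $b(k):=\binom{k-1}{m+1}$ for $k\ge m+2$, and $b(k):=0$ otherwise. For $k\ge1$, this is the geometric genus of a smooth hypersurface of degree $k$ in $\bP^{m+1}$. Our condition on the degree is:
\begin{equation}\label{eq:deg}
b(d-c)+b(d-c-1)>b(d).
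\end{equation}

\begin{lemma}\label{l:num}
\begin{enumerate}
\item Condition \eqref{eq:deg} implies $d\ge n+3$ and $d-1>(m+2)c$.
\item Condition \eqref{eq:deg} holds if $d\ge n+2+\frac34(m+1)(2c+1)$.
\item For $c=1$ it holds if $d\ge3n+1$. For $m=1$ it holds if $d\ge4n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). Since $b$ is non-decreasing, \eqref{eq:deg} gives $b(d-c-1)>0$, that is $d\ge n+3$. It also gives
\[
\frac12<\frac{b(d-c)}{b(d)}=\prod_{i=0}^{m}\Bigl(1-\frac{c}{d-1-i}\Bigr)\le\Bigl(1-\frac{c}{d-1}\Bigr)^{m+1}.
\]
As $(1-\frac1{m+2})^{m+1}\le\frac12$, we get $\frac{c}{d-1}<\frac1{m+2}$.

(b). Put $a:=d-n-2$. For $j\in\{c,c+1\}$ we have
\[
\frac{b(d)}{b(d-j)}=\prod_{i=0}^m\Bigl(1+\frac{j}{d-1-j-i}\Bigr)\le e^{j(m+1)/a}.
\]
By the inequality of arithmetic and geometric means, the left hand side of \eqref{eq:deg} divided by $b(d)$ is at least $2e^{-(m+1)(2c+1)/(2a)}\ge2e^{-2/3}>1$.

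(c). Let $d\ge n+3$. For $c=1$ the condition is equivalent to $(d-n-1)(d-n-2)>n(d-2)$. For $m=1$ it reads $(d-n-1)^2>\frac12(d-1)(d-2)$. These hold for $d=3n+1$ and $d=4n-1$ respectively, and from there on the difference of the two sides increases with $d$.
\end{proof}

From now on we assume \eqref{eq:deg}. In particular $d>2c$, and $X$ is not covered by lines, since $p_g(X)>0$.

\begin{lemma}\label{l:cover}
Let $V$ be a smooth projective variety of dimension $n$ and let $\mu\colon V\to X$ be a surjective morphism. Let $V\to B$ be a morphism whose general fibre $\widehat F$ is irreducible of dimension $m$ and is mapped birationally onto $F:=\mu(\widehat F)$. Then:
\begin{enumerate}
\item $\deg F\ge d-c$.
\item If $F$ lies in no $(m+1)$-plane, then $p_g(F)\ge b(d-c)+b(d-c-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a:=d-n-2$ and $\delta:=\deg F$. We write $h_A$ for the Hilbert function of a reduced subscheme $A\subset\bP$. Restricting the ramification formula for $\mu$ to the general fibre, we get $K_{\widehat F}\sim aH+E$, with $E$ effective. Hence
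\begin{equation}\label{eq:hilb}
p_g(F)\ge h_F(a).
\end{equation}

(a). Cutting $\widehat F$ by $m-1$ general hyperplanes gives a smooth irreducible curve $C$, birational to its image in $\bP$. One more general hyperplane cuts out a set $\Gamma$ of $\delta$ distinct points, disjoint from $E$, and $K_C+\Gamma\sim(a+m)H+E_{|C}$. A form of degree $a+m$ vanishing at all the points of $\Gamma$ except one would give a differential on $C$ with a single simple pole, which contradicts the residue theorem. Therefore $h_\Gamma(a+m)<\delta$. Since $\delta$ points impose independent conditions in all degrees $\ge\delta-1$, we obtain $\delta\ge a+m+2=d-c$.

(b). Now $\Gamma$ spans a linear space of dimension $\ge2$, in which it is in linearly general position. Castelnuovo's lemma \cite[Ch.~III, \S\S1--2]{ACGH} gives $h_\Gamma(j)\ge\min(\delta,2j+1)$. As $h_\Gamma(j)<\delta$ for $j\le a$, we have $h_\Gamma(j)\ge2j+1$ for $0\le j\le a$.

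If $A'$ is a general hyperplane section of $A$, then $h_A(j)-h_A(j-1)\ge h_{A'}(j)$. Applying this $m$ times, we see that $h_F(a)$ is at least the coefficient of $t^a$ in $(1+t)/(1-t)^{m+2}$, which is
\[
\binom{a+m+1}{m+1}+\binom{a+m}{m+1}=b(d-c)+b(d-c-1).
\]
We conclude by \eqref{eq:hilb}.
\end{proof}

\begin{definition}\label{d:cong}
Let $Y$ be a smooth projective variety of dimension $c$, with a morphism $y\mapsto\Lambda_y$ to the Grassmannian of $(m+1)$-planes in $\bP$. Consider the projective bundle
\[
\cP:=\{(y,p)\in Y\times\bP\mid p\in\Lambda_y\}
\]
over $Y$, and its projection $\pi\colon\cP\to\bP$. If $\pi$ is surjective, we call the family $(\Lambda_y)$ a {\em congruence}. We say that it is of {\em first order} if $\pi$ is birational. We denote by $\tX$ the divisor $\pi^*X$ on $\cP$.
\end{definition}

The fibre of $\tX$ over $y$ is the scheme $X\cap\Lambda_y$. In a first order congruence, a general point $p\in\bP$ lies on $\Lambda_y$ for a unique $y=y(p)$, and so the map $y\mapsto\Lambda_y$ is generically injective. The simplest example is formed by the $(m+1)$-planes containing a fixed $m$-plane, called the {\em axis}.

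\begin{proposition}\label{p:comp}
For any congruence, exactly one component $X'$ of $\tX$ dominates $X$. It has multiplicity one in $\tX$, and $\deg(X'\to X)=\deg\pi$. It dominates $Y$ and its general fibre $F_y$ is irreducible. For general $y$ we have, as divisors on $\Lambda_y$:
\begin{equation}\label{eq:res}
X\cap\Lambda_y=F_y+R_y,\qquad \deg R_y\le c<\deg F_y.
\end{equation}
\end{proposition}

\begin{proof}
Since $\pi$ is surjective, some component $D$ of $\tX$ dominates $X$. If $D$ did not dominate $Y$, it would be a union of spaces $\Lambda_y$, and $X$ would be covered by lines. We may therefore apply Lemma \ref{l:cover}(a) to a resolution of $D$ and the Stein factorization of its map to $Y$. Each component of the general fibre of $D\to Y$ then has degree at least $d-c>d/2$. A hypersurface of degree $d$ has at most one such component, and it has multiplicity one. The equality of degrees follows from $\pi_*\tX=(\deg\pi)X$.
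\end{proof}

For a first order congruence, $X'$ is thus birational to $X$, and we get a fibration $X\dashrightarrow Y$ with general fibre $F_y$. We say that it is {\em cut out} by the congruence, and we call $R_y$ the {\em residual part}.

\begin{proposition}\label{p:red}
Any fibration of codimension $c$ and of genus $\le b(d)$ is cut out by a first order congruence.
\end{proposition}

\begin{proof}
We apply Lemma \ref{l:cover} to a resolution of the graph of the fibration. By \eqref{eq:deg}, the general fibre spans an $(m+1)$-plane $\Lambda_y$. Choose a smooth projective model $Y$ of the base on which $y\mapsto\Lambda_y$ is a morphism. The irreducible variety $\pi(\cP)$ contains $X$ and is covered by lines, so it is $\bP$. The graph of the fibration is a component of $\tX$ which maps birationally onto $X$. By Proposition \ref{p:comp} it is $X'$, and $\deg\pi=1$.
\end{proof}

We can now state the main result.

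\begin{theorem}\label{t:main}
Let $c\in\{1,2\}$ and $m=n-c\ge1$. Let $X\subset\bP^{n+1}$ be any smooth hypersurface whose degree $d$ satisfies \eqref{eq:deg}. Then:
\begin{enumerate}
\item $\kappa_c(X)=\binom{d-1}{m+1}$, if $X$ contains no $m$-plane.
\item $\kappa_c(X)=\binom{d-2}{m+1}$, if $X$ contains an $m$-plane.
\end{enumerate}
In case {\rm(a)}, the fibrations of minimal genus are exactly those cut out by first order congruences. Case {\rm(b)} can occur only if $m\le c$.
\end{theorem}

For $n=2$ this is contained in Konno's work \cite{Ko}. The proof is given at the end of \S\ref{s:sing}, once the singularities of $F_y$ are under control.

\section{Polar hypersurfaces and singularities of the general fibre}\label{s:sing}

In this section we fix a first order congruence. The scheme $X\cap\Lambda_y$ is singular at a point $x$ if and only if $\Lambda_y\subset T_xX$. We therefore consider the closed set
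\[
\Sigma:=\{(y,x)\in\tX\mid\Lambda_y\subset T_xX\}.
\]
For $p\in\bP$, let $X_p:=\{x\in X\mid\sum_ip_i\partial_if(x)=0\}$ be the section of $X$ by the polar hypersurface of $p$. Since $X$ is smooth, the $X_p$ form a linear system without base points in $|(d-1)H|$. Its total space
\[
\cT:=\{(x,p)\in X\times\bP\mid p\in T_xX\}
\]
is a $\bP^n$-bundle $q\colon\cT\to X$.

To an irreducible closed subset $S\subset\Sigma$ which dominates $Y$, we attach the set
\[
W_S:=\{(x,p)\mid (y,x)\in S \text{ and } p\in\Lambda_y \text{ for some } y\}\subset\cT.
\]
This is the image of the projective bundle $S\times_Y\cP$ over $S$, so it is closed and irreducible. Its fibre over a general $p\in\bP$ is the fibre $S_{y(p)}$ of $S\to Y$.

The next statement holds for all $c$. Its proof uses the projective bundle formula in a way which is familiar from the study of cycles on the universal member of a linear system, see for instance \cite{Vo1}.

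\begin{proposition}\label{p:div}
Let $S\subset\Sigma$ be an irreducible closed subset which dominates $Y$. For general $y$, the degree of the reduced subscheme $S_y\subset\bP$ is divisible by $d-1$.
\end{proposition}

\begin{proof}
Let $s:=\dim S_y$, so that $\dim W_S=n+1+s$. On $X\times\bP$, let $H$ and $h$ be the hyperplane classes of the first and second factor. The general fibre of $W_S\to\bP$ is reduced, hence $\deg S_y=H^sh^{n+1}\cdot[W_S]$. By \cite[Theorem 3.3]{Fu} we may write, in the integral Chow group of $\cT$:
\[
[W_S]=\sum_{i=0}^nh^i\cdot q^*\alpha_i,
\]
where $\alpha_i$ is a cycle of dimension $s+1+i$ on $X$. Since $h^{n+2}=0$, only $\alpha_0$ contributes to the degree. The divisor $\cT\subset X\times\bP$ has class $(d-1)H+h$, and so
\[
\deg S_y=H^sh^{n+1}\bigl((d-1)H+h\bigr)\cdot[\alpha_0\times\bP]=(d-1)\deg\alpha_0.\qedhere
\]
\end{proof}

We turn to those singularities which affect the genus. Let $\nu\colon\hX\to X'$ be a resolution. We have inclusions $\nu_*\omega_{\hX}\subset\omega_{X'}\subset\omega_{\tX}$, and we put
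\[
\cQ:=\omega_{\tX}/\nu_*\omega_{\hX}.
\]
By Kempf's criterion \cite[Lemma 5.12]{KM}, at a point of $X'$ lying on no other component of $\tX$, the sheaf $\cQ$ vanishes if and only if $X'$ has at worst a rational singularity.

\begin{lemma}\label{l:acyc}
If $S$ is an irreducible component of $\Supp\cQ$, then all the fibres of $S\to\pi(S)$ have positive dimension.
\end{lemma}

\begin{proof}
The morphisms $\pi\colon\cP\to\bP$ and $\pi\nu\colon\hX\to X$ are birational, with smooth source and target. For both, the direct image of the canonical sheaf is the canonical sheaf, and the higher direct images vanish \cite{GR}. From the exact sequence
\[
0\to\omega_\cP\to\omega_\cP\otimes\pi^*\cO_\bP(X)\to\omega_{\tX}\to0
\]
we get $\pi_*\omega_{\tX}\simeq\omega_X$. We also have $\pi_*\nu_*\omega_{\hX}\simeq\omega_X$, and $R^1\pi_*(\nu_*\omega_{\hX})$ injects into $R^1(\pi\nu)_*\omega_{\hX}=0$. This gives an exact sequence
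\[
0\to\omega_X\to\omega_X\to\pi_*\cQ\to0.
\]
A non-zero endomorphism of a line bundle on $X$ is an isomorphism, so $\pi_*\cQ=0$.

Let $\cQ'\subset\cQ$ be the subsheaf of sections supported on $S$. Its support is $S$. If $S\to\pi(S)$ were generically finite, it would be finite over a dense open set, and we would have $0\ne\pi_*\cQ'\subset\pi_*\cQ$. Hence the general fibre has positive dimension, and so do all the fibres.
\end{proof}

\begin{proposition}\label{p:rat}
Let $c\le2$. For general $y$, the hypersurface $F_y$ has at worst rational singularities outside $R_y$.
\end{proposition}

\begin{proof}
We shall prove that each component of $\Supp\cQ$ which dominates $Y$ lies in a component of $\tX$ other than $X'$. This is sufficient. Indeed, for general $y$, a local generator of $\omega_{X'}$ at a point of $F_y\setminus R_y$ then pulls back to a holomorphic form on $\hX$. By adjunction, a local generator of $\omega_{F_y}$ pulls back to a holomorphic form on the fibre $\hX_y$, which is a resolution of $F_y$, and Kempf's criterion applies.

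Suppose that $S$ is a component of $\Supp\cQ$ which dominates $Y$ and lies in no component of $\tX$ other than $X'$. Then $\tX$ is singular along $S$, so $S\subset\Sigma$. Put $Z:=\pi(S)\subset X$. For $x\in Z$, we view the fibre of $S$ over $x$ as a subset $S^x\subset Y$. The spaces $\Lambda_y$ with $y\in S^x$ lie in the hyperplane $T_xX$, so $S^x\ne Y$. Together with Lemma \ref{l:acyc}, this gives
\[
1\le\dim S^x\le c-1.
\]
For $c=1$ we have a contradiction. Let $c=2$. Then $\dim S^x=1$ and $\dim Z=\dim S-1\ge1$.

\smallskip
{\em Step 1: $Z$ is contained in all the spaces $\Lambda_y$.} For general $x\in Z$, the complete curve $S^x$ parametrizes infinitely many distinct hyperplanes $\Lambda_y$ of $T_xX$. These cover $T_xX$. It follows that $W_S=q^{-1}(Z)$. Taking the fibre over a general $p\in\bP$, we find
\[
Z\cap X_p=S_{y(p)}\subset\Lambda_{y(p)}.
\]
By Bertini's theorem, the reduced subscheme $Z\cap X_p$ has pure codimension one in $Z$ and has degree $(d-1)\deg Z>\deg Z$. Any hyperplane which contains it must therefore contain $Z$. Hence $Z\subset\Lambda_y$ for general $y$, and so for all $y$.

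\smallskip
{\em Step 2: at a general point of $S$, the Hessian of a local equation of $\tX$ has rank at least $2$.} Take a general point $(y,x)\in S$ and a general point $p\in\Lambda_y$. Then $(x,p)$ is a general point of $W_S=q^{-1}(Z)$. So $Z$ is smooth at $x$, and the dominant map $q^{-1}(Z)\to\bP$ is a submersion at $(x,p)$. The latter means that the differential at $x$ of the equation of $X_p$ is non-zero on some vector $v$ tangent to $Z$.

Choose an affine chart which contains $x$ and has $p$ at infinity. Then $p$ is a constant vector field tangent to $\Lambda_y$, and the equation of $X_p$ is the derivative $\partial_pf$. The function $f_{|\Lambda_y}$ has a critical point at $x$; let $B$ be its Hessian there. By Step 1, $Z$ lies in $\Lambda_y$, and $f$ vanishes on $Z$. Thus $B(v,v)=0$, whereas $B(v,p)=\partial_v\partial_pf(x)\ne0$. So $B$ is non-degenerate on the plane spanned by $v$ and $p$. Since $B$ is a restriction of the Hessian of a local equation of $\tX$, the claim follows.

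\smallskip
{\em Step 3: conclusion.} By the splitting lemma, there are analytic coordinates $(u_1,u_2,w)\in\bC^2\times\bC^{n-1}$ on $\cP$ at $(y,x)$ in which $\tX=X'$ has the equation
\[
u_1u_2+\varphi(w)=0.
\]
If $\varphi\not\equiv0$, restricting $w$ to a general line through the origin gives a surface singularity of type $A_k$, which is rational. Then $X'$ has a rational singularity at $(y,x)$, by Elkik's theorem on deformations of rational singularities \cite{El}, \cite[Theorem 5.42]{KM}. This contradicts $(y,x)\in\Supp\cQ$.

If $\varphi\equiv0$, then $S$ is locally given by $u_1=u_2=0$. So $\dim S=n-1$ and $\dim Z=m$. Being contained in two distinct $(m+1)$-planes, $Z$ is an $m$-plane. It is then a component of $X\cap\Lambda_y$ different from $F_y$. Hence $x\in R_y$, contrary to the choice of $S$.
\end{proof}

It remains to examine the residual part.

\begin{proposition}\label{p:res}
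Let $c\le2$ and suppose that $R_y\ne0$ for general $y$. Then $R_y$ is a reduced $m$-plane and $F_y$ is smooth of degree $d-1$.
\end{proposition}

\begin{proof}
By \eqref{eq:res}, $\deg R_y\le c$. Suppose first that $\deg R_y=2$, so that $c=2$ and $n\ge3$.

If $R_y$ is a double $m$-plane or a pair of $m$-planes, then its singular locus is a non-empty linear space along which $X\cap\Lambda_y$ is singular. As $y$ varies, these linear spaces form a subset of $\Sigma$ which contradicts Proposition \ref{p:div}.

Let then $R_y$ be an irreducible reduced quadric. It spans $\Lambda_y$, so it moves with $y$. By Proposition \ref{p:comp}, these quadrics do not cover $X$. They therefore sweep out an irreducible divisor $D\subset X$, and $\deg D\ge d$ by the Lefschetz theorem for Picard groups. Cut by a general $\bP^4\subset\bP$. For general $y$, the plane $\Lambda_y\cap\bP^4$ contains a general point of $\bP$, so it determines $y$. The surface $D\cap\bP^4$ thus carries a two-dimensional family of irreducible conics $R_y\cap\bP^4$. Let $C$ be the numerical class of their strict transforms on a resolution of this surface. Infinitely many of them pass through a general point, so $C^2\ge1$. The Hodge index theorem gives
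\[
4=(H\cdot C)^2\ge H^2\,C^2\ge d,
\]
which is false. We have shown that $\deg R_y=1$.

Let $m=1$. By Proposition \ref{p:rat}, the plane curve $F_y$ is smooth outside the line $R_y$. By B\'ezout's theorem, it has at most $(d-1)/2$ singular points on this line. Their number is divisible by $d-1$, by Proposition \ref{p:div}, so it is zero.

Let $m\ge2$. Consider any $m$-plane $A=\{s_0=\dots=s_c=0\}$ in $X$, and write $f=\sum_js_ja_j$. Since $X$ is smooth, the $c+1$ forms $a_j$, of degree $d-1$, have no common zero on $A$. This forces
\begin{equation}\label{eq:mc}
m\le c,
\end{equation}
so here $m=c=2$, and the $a_j$ restrict to a regular sequence on $A$. Such a sequence has no linear syzygy, as $d-1>1$. This means that $H^0(A,N_{A/X})=0$, so $X$ contains only finitely many $m$-planes. Hence $R_y=A$ does not depend on $y$. Then $F_y$ is a general fibre of the morphism ${\rm Bl}_AX\to\bP^c$ given by projection from $A$. The blow-up ${\rm Bl}_AX$ is smooth, and so is $F_y$.
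\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Consider the fibration cut out by a first order congruence. If $R_y=0$, then $F_y$ is a hypersurface of degree $d$ in $\bP^{m+1}$ with rational singularities, by Proposition \ref{p:rat}. Its genus is then $h^0(\omega_{F_y})=b(d)$. If $R_y\ne0$, then $X$ contains an $m$-plane and the genus is $b(d-1)$, by Proposition \ref{p:res}.

Taking the congruence with axis an arbitrary $m$-plane $A$, we get $\kappa_c(X)\le b(d)$. By Proposition \ref{p:red}, every fibration of minimal genus is therefore cut out by a first order congruence. If $X$ contains no $m$-plane, all these fibrations have genus $b(d)$. If $X$ contains an $m$-plane $A$, then the congruence with axis $A$ has $R_y\ne0$, and the minimum is $b(d-1)$. Finally, the argument leading to \eqref{eq:mc} applies to any $m$-plane in $X$, which proves the last assertion. \qed

\section{Minimal genus in special cases and examples}\label{s:ex}

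For $c=1$, a first order congruence is a curve of degree one in the dual projective space, that is, a pencil of hyperplanes. Theorem \ref{t:main} and Lemma \ref{l:num}(c) thus give:

\begin{corollary}\label{c:konno}
Let $X\subset\bP^{n+1}$ be any smooth hypersurface of dimension $n\ge3$ and degree $d\ge3n+1$. Then its Konno invariant is $\binom{d-1}{n}$. A pencil has minimal genus if and only if it is a pencil of hyperplane sections. \qed
\end{corollary}

Unlike what happens for surfaces, the invariant is therefore constant in the family of all smooth hypersurfaces of degree $d$. For $c=2$, we use Lemma \ref{l:num}(c) when $n=3$ and Lemma \ref{l:num}(b) when $n\ge4$.

\begin{corollary}\label{c:nets}
Let $X\subset\bP^{n+1}$ be any smooth hypersurface of degree $d$.
\begin{enumerate}
\item If $n=3$ and $d\ge11$, the fibering genus of $X$ is $\binom{d-2}{2}$ when $X$ contains a line, and $\binom{d-1}{2}$ otherwise.
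\item If $n=4$ and $d\ge18$, then $\kappa_2(X)$ is $\binom{d-2}{3}$ when $X$ contains a plane, and $\binom{d-1}{3}$ otherwise.
\item If $n\ge5$ and $d\ge5n-2$, then $\kappa_2(X)=\binom{d-1}{n-1}$. \qed
\end{enumerate}
\end{corollary}

The first example below shows that the general member of a minimal pencil can be singular, and that the number $d-1$ in Proposition \ref{p:div} is attained. The second shows that for $c=2$ the minimal fibrations are not all linear projections.

\begin{example}\label{ex:fermat}
Let $f=x_0^d+\dots+x_{n+1}^d$, with $n\ge3$, and let $\varepsilon^d=-1$. Consider the pencil of hyperplanes
\[
x_0-\varepsilon x_1=t(x_2-\varepsilon x_3).
\]
The Fermat surface $X\cap\{x_4=\dots=x_{n+1}=0\}$ contains the line $L$ given by $x_0=\varepsilon x_1$, $x_2=\varepsilon x_3$. A general hyperplane of the pencil cuts this surface along $L$ and a smooth curve of degree $d-1$ transversal to $L$. The general member of the pencil on $X$ consequently has $d-1$ singular points. They move along $L$ as $t$ varies, and have the local equation
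\[
u_1u_2+x_4^d+\dots+x_{n+1}^d=0.
\]
Each has Milnor number $(d-1)^{n-2}$, and yet the genus is that of a smooth hyperplane section. For $t=0$ and $t=\infty$ the singular points collide. These two members are cones, of geometric genus zero.
\end{example}

\begin{example}\label{ex:cubic}
A general point of $\bP^3$ lies on exactly one secant line of a twisted cubic. The inverse images of these secants under a linear projection $\bP\dashrightarrow\bP^3$ form a first order congruence with $c=2$. It has no axis, since the secants have no common point. For $n\ge5$ and $d\ge5n-2$, it cuts out a fibration of minimal genus on every smooth hypersurface.
\end{example}

\section{General hypersurfaces and fibres of any dimension}\label{s:gen}

Propositions \ref{p:red} and \ref{p:div} are valid for all $c$. They determine $\kappa_c(X)$ as soon as the linear sections of $X$ have few singular points.

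\begin{theorem}\label{t:general}
Let $1\le c\le n-1$ and $m=n-c$, and let $d$ satisfy \eqref{eq:deg}.
\begin{enumerate}
\item Let $X$ be a smooth hypersurface of degree $d$ such that no $(m+1)$-plane is tangent to $X$ at $d-1$ distinct points. Then $\kappa_c(X)=\binom{d-1}{m+1}$. The fibrations of minimal genus are exactly those cut out by first order congruences, and their general fibres are smooth of degree $d$.
\item The hypothesis of {\rm(a)} holds on a non-empty Zariski open set of hypersurfaces of degree $d$.
\end{enumerate}
\end{theorem}

Here a linear space $\Lambda$ is called tangent to $X$ at $x\in X$ if $x\in\Lambda\subset T_xX$.

\begin{proof}
(a). For any first order congruence, the fibres of $\Sigma\to Y$ have fewer than $d-1$ points. By Proposition \ref{p:div}, no component of $\Sigma$ dominates $Y$. The general section $X\cap\Lambda_y$ is therefore smooth, hence irreducible and equal to $F_y$. Its genus is $b(d)$, and we conclude by Proposition \ref{p:red}.

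(b). Let $U$ be the vector space of forms of degree $d$. Let $I$ be the reduced variety of tuples $(f,\Lambda,x_1,\dots,x_{d-1})$ such that $f\in U$, $\Lambda\subset\bC^{n+2}$ is a subspace of dimension $m+2$, and the $x_i\in\Lambda$ are pairwise independent vectors at which $f_{|\Lambda}$ and its differential vanish. We have to show that $I\to U$ is not dominant.

If it were, its differential would be surjective at some smooth point of $I$. The tangent vectors to $I$ at this point along which $\Lambda$ is stationary form a subspace of codimension at most $(m+2)c$, the dimension of the Grassmannian. The image $U'\subset U$ of this subspace then also has codimension at most $(m+2)c$. Along such a vector we have $\dot x_i\in\Lambda$, so differentiating $f(x_i)=0$ gives
\[
\dot f(x_i)=-df_{x_i}(\dot x_i)=0.
\]
Thus all the forms in $U'$ vanish at $d-1$ distinct points of $\bP$. These points impose independent conditions on $U$, so $d-1\le(m+2)c$. This contradicts Lemma \ref{l:num}(a).
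\end{proof}

For $m=1$, Lemma \ref{l:num}(c) shows that the upper bound for the fibering genus recorded in \cite{CCJS} is attained:

\begin{corollary}
A general hypersurface of dimension $n\ge2$ and degree $d\ge4n-1$ has fibering genus $\frac12(d-1)(d-2)$. The general fibre of any fibration of this genus is a smooth plane section. \qed
\end{corollary}

\end{document}
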